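\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Spectral gap bounds for hybrid Gibbs chains\\ without uniform conditional gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hybrid Gibbs sampler replaces draws from conditional distributions by reversible Markov steps. Qin, Ju and Wang bounded the spectral gap of the random-scan version from below by the gap of the exact sampler times the infimum of the gaps of these steps, and left open the case where the infimum is zero. Later comparisons give subgeometric or approximate bounds in that case. We prove an inequality that contains their lower bound and yields a true spectral gap without uniformity: the step for a block only has to be effective after some other blocks are refreshed. The constants can be free of the dimension, and the inequality detects a positive gap whenever the conditional gaps force one. For two blocks, we show that an average of lower quantiles is an optimal replacement for the infimum. For monotone augmentations, a mean can be used. The results are applied to regression with shrinkage priors and to slice sampling.
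\end{abstract}

\noindent{\bf MSC:} 60J05. {\bf Keywords:} convergence rate, data augmentation, Dirichlet form, Metropolis-within-Gibbs, shrinkage prior.

\section{Introduction}\label{sec:intro}

A Gibbs sampler explores a joint distribution by redrawing one block of variables at a time from its conditional distribution. When such a draw is too expensive, it is usually replaced by one step of a Markov chain that targets the conditional distribution. The result is called a hybrid Gibbs sampler, and Metropolis-within-Gibbs is the standard instance. One would like to know how much speed is lost in the replacement.

Qin, Ju and Wang \cite{QJW} gave an answer for random scans. If every conditional step has absolute spectral gap at least $c$, whatever the values of the other blocks, then the gap of the hybrid chain is at least $c$ times that of the exact chain. The uniformity is restrictive. For example, a random-walk Metropolis step with a fixed proposal variance has a vanishing gap as the scale of its target shrinks, so $c=0$ in many models with an unknown scale. The same authors relaxed uniformity for data augmentation chains. They report that they could not do so for random scans, and they pose this as a problem \cite[Remark 1 and Section 7]{QJW}.

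This article solves that problem. The guiding observation is that a slow conditional step does little harm if the other blocks can move the chain to a place where the step is fast. Our main result, Theorem~\ref{thm:main}, turns this into an inequality between Dirichlet forms. It applies to any target and any number of blocks, and it reduces to the lower bound of \cite{QJW} in the uniform case. A converse shows that it certifies a positive gap whenever one can be deduced from the target and the conditional gaps.

Section~\ref{sec:examples} treats two examples.
\begin{itemize}
\item The first is regression with a normal scale mixture prior, with coefficients updated by Metropolis steps of fixed size. We obtain a dichotomy. If the prior density is bounded, as for the lasso, the hybrid and exact gaps agree up to a factor that does not involve the dimension. If it is unbounded, as for the horseshoe, the hybrid chain has no gap.
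\item The second is hybrid slice sampling. We show that the worst gap over the level sets can be replaced by an average, which improves the bounds in \cite{LR,QJW}.
\end{itemize}

Let us place these results in the literature. Qualitative conditions for geometric convergence of hybrid samplers appear in \cite{RR,FMRR}. The uniform comparison for data augmentation is due to Andrieu, Lee and Vihola \cite{ALV}, and its nonuniform version in \cite{QJW} builds on {\L}atuszy\'nski and Rudolf \cite{LR}. Several later works allow the conditional gaps to degenerate. Ascolani, Roberts and Zanella \cite{ARZ} discard a set of small probability and compare $s$-conductances. Weak Poincar\'e inequalities are obtained by Power et al.\ \cite{PRSW} for slice samplers, by Qin \cite{Qin} in a framework that includes random scans, and by Gao, Roberts and Wang \cite{GRW} for two-block deterministic scans. These comparisons carry an error term that is not controlled by the $L^2$ norm, and they do not give a spectral gap when the conditional gaps have infimum zero. Kwon, Jones and Qin \cite{KJQ} compare scan orders under a global block-wise contraction condition. To our knowledge, no earlier comparison transfers a spectral gap from an exact random-scan sampler to a hybrid one without uniformity.

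Our proofs borrow several ideas. The block-by-block decomposition of the Dirichlet form is that of \cite{QJW}, and bounding the effect of slow steps by a conditional expectation comes from \cite{LR,QJW}. Updates that are switched on and off by the other coordinates are the subject of kinetically constrained models. The constrained Poincar\'e inequalities of \cite{CMRT,MT} are precursors of our theorem for product measures and gaps in $\{0,1\}$. We also use an elementary inequality for products of projections, familiar from work on quantum union bounds \cite{Gao,OV}.

Section~\ref{sec:overview} describes the samplers and summarizes the results, and Section~\ref{sec:prelim} collects background. Random-scan chains are studied in Section~\ref{sec:main} and data augmentation in Section~\ref{sec:da}. The examples and a discussion follow. Some proofs are deferred to the Appendix.

\section{Overview}\label{sec:overview}

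\subsection{Gibbs and hybrid Gibbs samplers}

We keep the notation of \cite{QJW}. Let $\Pi$ be a probability measure on a product $\X=\X_1\times\cdots\times\X_n$ of Polish spaces, and let $X\sim\Pi$. Write $x_{-i}$ for $x$ with block $i$ removed, $M_1$ for the law of $X_1$, and $\Pi_{i,y}$ for the law of $X_i$ given $X_{-i}=y$. Let $Q_{i,y}$ be a Markov transition kernel (Mtk) reversible with respect to $\Pi_{i,y}$, with $x\mapsto Q_{i,x_{-i}}(x_i,A)$ measurable for each Borel set $A$. Set
\[
P_i(x,\df x')=\Pi_{i,x_{-i}}(\df x_i')\,\delta_{x_{-i}}(\df x'_{-i}),\qquad
Q_i(x,\df x')=Q_{i,x_{-i}}(x_i,\df x_i')\,\delta_{x_{-i}}(\df x'_{-i}).
\]
Given positive selection probabilities $p_1,\dots,p_n$, with minimum $p_{\min}$, the exact and hybrid random-scan kernels are
\[
T=\sum_{i=1}^n p_iP_i,\qquad \hat T=\sum_{i=1}^n p_iQ_i .
\]
When $n=2$, the exact and hybrid data augmentation kernels on $\X_1$ are
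\[
S(y,\df y')=\int\Pi_{2,y}(\df z)\,\Pi_{1,z}(\df y'),\qquad
\hat S(y,\df y')=\int\Pi_{2,y}(\df z)\,Q_{1,z}(y,\df y').
\]
The first two kernels are reversible with respect to $\Pi$, and the last two with respect to $M_1$.

For an Mtk $K$ reversible with respect to $\omega$, let $\|K\|_\omega$ be its norm on the space $L_0^2(\omega)$ of centered square integrable functions. Its absolute spectral gap is $1-\|K\|_\omega$. Throughout, we fix measurable functions $\gamma_i:\X_{-i}\to[0,1]$ such that
\begin{equation}\label{eq:gamma}
\|Q_{i,y}\|_{\Pi_{i,y}}\le 1-\gamma_i(y)\quad\text{for almost every } y.
\end{equation}
We call them the conditional gaps and regard them as functions on $\X$. If block $i$ is drawn exactly, we take $\gamma_i=1$. The \emph{lazy sampler} is the hybrid sampler that draws from $\Pi_{i,y}$ with probability $\gamma_i(y)$ and otherwise stays put. It satisfies \eqref{eq:gamma}.

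\subsection{Summary of results}

The main lower bound of \cite[Theorem 2 and Corollary 4]{QJW} is
\begin{equation}\label{eq:old}
1-\|\hat T\|_\Pi\ge\Big(\min_i\essinf\gamma_i\Big)(1-\|T\|_\Pi).
\end{equation}
For data augmentation and even $t$, their Corollary 9 gives
\begin{equation}\label{eq:oldDA}
t(1-\|\hat S\|_{M_1})\ge 1-\|S\|_{M_1}-\esssup_y\int[1-\gamma_1(z)]^t\,\Pi_{2,y}(\df z).
\end{equation}

The simplest consequence of our main theorem is a random-scan counterpart of \eqref{eq:oldDA}. Start at $x$ and redraw blocks $1,\dots,n$ exactly, in this order. Let $\alpha(\epsilon)$ be the essential supremum over $x$ of the probability that some block has conditional gap below $\epsilon$ when its turn comes. Then
\begin{equation}\label{eq:sweep}
1-\|\hat T\|_\Pi\ge\frac{p_{\min}\,\epsilon}{2}\,\big[1-\|T\|_\Pi-2\alpha(\epsilon)\big].
\end{equation}
If $\alpha(\epsilon)\to0$ as $\epsilon\to0$, the hybrid chain thus inherits a spectral gap from the exact one. This can happen even if $\essinf\gamma_i=0$ for every $i\ge2$.

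The theorem also allows each block to rely on just a few others. It then gives bounds of the form
\[
1-\|\hat T\|_\Pi\ge\frac{\kappa}{(1+\sqrt\Delta)^2}\,(1-\|T\|_\Pi).
\]
Here $\kappa$ is an averaged conditional gap, and $\Delta$ measures how heavily any one block is relied upon. Neither needs to depend on $n$.

For data augmentation, let $\lambda=1-\|S\|_{M_1}$. If $q$ is a lower bound on the conditional quantile function of $\gamma_1(X_2)$ given $X_1$, we prove that
\[
1-\|\hat S\|_{M_1}\ge\int_0^\lambda q(u)\,\df u .
\]
This bound is attained for every $\lambda$ and $q$.

\begin{remark}
A random scan is itself a data augmentation chain, with latent variable $(i,x_{-i})$, but \eqref{eq:oldDA} is of no help here. Its last term becomes $\esssup\sum_jp_j(1-\gamma_j)^t$, which is at least $p_i$ if $\essinf\gamma_i=0$. On the other hand, testing with a nonconstant function of $x_i$ shows that $1-\|T\|_\Pi\le p_i$.
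\end{remark}

\section{Preliminaries}\label{sec:prelim}

Unlabeled norms and inner products are those of $L^2(\Pi)$. The Dirichlet form of a reversible Mtk $K$ is $\E_K(f)=\langle f,(I-K)f\rangle$, computed under its stationary distribution.

For $\Lambda\subset[n]=\{1,\dots,n\}$, let $P_\Lambda$ be conditional expectation given the blocks outside $\Lambda$, and put $D_\Lambda=I-P_\Lambda$ and $D_i=I-P_i$. These operators are orthogonal projections. A bounded function $\varphi\ge0$ of $x_{-i}$ commutes with $D_i$, and so
\begin{equation}\label{eq:contract}
\int\varphi\,(D_if)^2\,\df\Pi\le\int\varphi f^2\,\df\Pi .
\end{equation}
The operator $T$ is positive semi-definite, whence
\[
\E_T(f)=\sum_ip_i\|D_if\|^2,\qquad 1-\|T\|_\Pi=\inf_{f\in L_0^2(\Pi),\,\|f\|=1}\E_T(f).
\]
We shall work with the weighted form
\[
\E_\gamma(f)=\sum_ip_i\int\gamma_i\,(D_if)^2\,\df\Pi .
\]
The next lemma is implicit in the proof of \cite[Theorem 2]{QJW}.

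\begin{lemma}\label{lem:reduce}
For $f\in L^2(\Pi)$, we have $|\langle f,Q_if\rangle|\le\|f\|^2-\int\gamma_i(D_if)^2\,\df\Pi$. Consequently,
\[
\E_{\hat T}\ge\E_\gamma,\qquad 1-\|\hat T\|_\Pi\ge\inf_{f\in L_0^2(\Pi),\,\|f\|=1}\E_\gamma(f),
\]
and both are equalities for the lazy sampler.
\end{lemma}

\begin{proof}
Since $Q_i$ is self-adjoint and fixes functions of $x_{-i}$,
\[
\langle f,Q_if\rangle=\|P_if\|^2+\langle D_if,Q_iD_if\rangle .
\]
Conditioning on $X_{-i}$ and using \eqref{eq:gamma}, the last term is at most $\int(1-\gamma_i)(D_if)^2\,\df\Pi$ in absolute value. This proves the first claim, and averaging over $i$ gives the other two. For the lazy sampler, $Q_i=I-\gamma_iD_i$, which is positive semi-definite.
\end{proof}

The same identity gives the upper bounds of \cite{QJW}, which need no uniformity: $\E_{\hat T}\le2\E_T$, and $\E_{\hat T}\le\E_T$ if the $Q_{i,y}$ are positive semi-definite. We therefore concentrate on lower bounds.

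Finally, when $\|K\|_\Pi<1$, the asymptotic variance of $f\in L_0^2(\Pi)$ is $\mathrm{var}_K(f)=2\langle f,(I-K)^{-1}f\rangle-\|f\|^2$. Inversion reverses the order of positive operators. Hence, if both chains have positive gaps and $\E_{\hat T}\ge c\,\E_T$ with $c>0$, then, as in \cite[Corollary 5]{QJW},
\begin{equation}\label{eq:var}
\mathrm{var}_{\hat T}(f)\le c^{-1}\mathrm{var}_T(f)+(c^{-1}-1)\|f\|^2 .
\end{equation}

\section{Random-scan Gibbs chain}\label{sec:main}

Fix a threshold $\epsilon\in(0,1]$, and call block $j$ \emph{open} at $x$ if $\gamma_j(x_{-j})\ge\epsilon$. The \emph{censored update}
\[
P_j^\epsilon=I-\ind(\gamma_j\ge\epsilon)\,D_j
\]
redraws block $j$ exactly if it is open, and does nothing otherwise. It is an Mtk. It is also an orthogonal projection, because the indicator commutes with $D_j$.

To each block $i$ we attach a finite list $w_i=(j_1,\dots,j_r)$ of blocks. The list may be empty and may contain repetitions. Let
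\[
K_i=P^\epsilon_{j_1}\cdots P^\epsilon_{j_r},\qquad K_i^*=P^\epsilon_{j_r}\cdots P^\epsilon_{j_1}.
\]
Thus $K_i$ is the Mtk of a censored sweep through the list, and $K_i^*$ is its adjoint. These sweeps are used only in the analysis. Let $N_{ij}$ be the number of times $j$ occurs in $w_i$, and define
\[
\Lambda_i=\{i\}\cup\{j:N_{ij}>0\},\qquad
\Delta=\max_j\frac1{p_j}\sum_ip_iN_{ij},\qquad
\alpha_i=\esssup K_i\Big(1-\frac{\gamma_i}{\epsilon}\Big)_+ .
\]
The number $\alpha_i$ is at most the worst-case probability that block $i$ is closed at the end of its sweep.

\begin{theorem}\label{thm:main}
Suppose that $\kappa\in(0,\epsilon]$ and $b_1,\dots,b_n\ge0$ satisfy
\begin{equation}\label{eq:C}
\int\min(\gamma_i,\epsilon)\,(D_iK_i^*f)^2\,\df\Pi\ \ge\ \kappa\,\|D_iK_i^*f\|^2-b_i\|D_{\Lambda_i}f\|^2
\end{equation}
for $i\in[n]$ and $f\in L^2(\Pi)$. Then, for $f\in L^2(\Pi)$,
\begin{equation}\label{eq:main}
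\sqrt{\kappa\,\E_T(f)}\ \le\ \Big[\E_\gamma(f)+\sum_ip_ib_i\|D_{\Lambda_i}f\|^2\Big]^{1/2}+\sqrt{\Delta\,\E_\gamma(f)},
\end{equation}
and $\E_\gamma$ may be replaced by $\E_{\hat T}$. Moreover, \eqref{eq:C} always holds with $\kappa=\epsilon$ and $b_i=\epsilon\alpha_i$.
\end{theorem}

Condition \eqref{eq:C} tests the update of block $i$ only on functions that have already been averaged by the sweep. The proof uses two elementary lemmas from Appendix~\ref{app:lemmas}.

\begin{proof}
We first bound the cost of a sweep. By Lemma~\ref{lem:union},
\begin{equation}\label{eq:cost}
\epsilon\|f-K_i^*f\|^2\le\epsilon\sum_jN_{ij}\|f-P_j^\epsilon f\|^2\le\sum_jN_{ij}\int\gamma_j(D_jf)^2\,\df\Pi .
\end{equation}
Fix $s>0$. Apply Lemma~\ref{lem:scalar} pointwise with
\[
\eta=\kappa/\epsilon,\qquad\theta=\min(\gamma_i,\epsilon)/\epsilon,\qquad v=D_if,\qquad u=D_iK_i^*f,
\]
multiply by $\epsilon$, and integrate. With $0<c\le1+1/s$ as in that lemma,
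\[
\kappa\|D_if\|^2\le\Big(1+\frac1s\Big)\int\gamma_i(D_if)^2\,\df\Pi+(1+s)\,\epsilon\|D_i(f-K_i^*f)\|^2
+c\int[\kappa-\min(\gamma_i,\epsilon)]\,u^2\,\df\Pi .
\]
The last integral is at most $b_i\|D_{\Lambda_i}f\|^2$ by \eqref{eq:C}. The middle term is controlled by \eqref{eq:cost}, as $D_i$ is a contraction. Multiplying by $p_i$ and summing gives
\begin{equation}\label{eq:s}
\kappa\,\E_T(f)\le\Big(1+\frac1s\Big)\Big[\E_\gamma(f)+\sum_ip_ib_i\|D_{\Lambda_i}f\|^2\Big]+(1+s)\,\Delta\,\E_\gamma(f).
\end{equation}
The infimum over $s$ yields \eqref{eq:main}, and $\E_\gamma\le\E_{\hat T}$ by Lemma~\ref{lem:reduce}.

For the final assertion, let $h=D_{\Lambda_i}f$ and $\varphi=(\epsilon-\gamma_i)_+=\epsilon-\min(\gamma_i,\epsilon)$. The function $f-h$ does not depend on the blocks in $\Lambda_i$. It is therefore fixed by $K_i^*$ and annihilated by $D_i$, so that $D_iK_i^*f=D_iK_i^*h$. By \eqref{eq:contract} and Jensen's inequality,
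\[
\int\varphi\,(D_iK_i^*f)^2\,\df\Pi\le\int\varphi\,(K_i^*h)^2\,\df\Pi\le\int\varphi\,K_i^*(h^2)\,\df\Pi=\int(K_i\varphi)\,h^2\,\df\Pi\le\epsilon\alpha_i\|h\|^2 .
\]
This is \eqref{eq:C} with $\kappa=\epsilon$ and $b_i=\epsilon\alpha_i$.
\end{proof}

\begin{remark}
If $\gamma_i\ge\epsilon$ for all $i$, take every list empty. Then $\Delta=0$ and $\alpha_i=0$, and \eqref{eq:main} reads $\E_{\hat T}\ge\epsilon\,\E_T$. This is the lower bound in \cite[Theorem 2]{QJW}, with the same constant. That theorem assumes only a bound on the right spectral gap of $Q_{i,y}$, which may be as large as~2. Theorem~\ref{thm:main} holds in that setting as well, since $\E_{\hat T}\ge\E_\gamma$ remains true and the proof never uses $\gamma_i\le1$ or $\epsilon\le1$.
\end{remark}

\begin{corollary}\label{cor:gap}
Under \eqref{eq:C},
\begin{equation}\label{eq:gap}
1-\|\hat T\|_\Pi\ge\frac{\kappa(1-\|T\|_\Pi)-2\sum_ip_ib_i}{2(1+\Delta)} .
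\end{equation}
If every $b_i$ is zero, then $\E_{\hat T}\ge c\,\E_T$ and $1-\|\hat T\|_\Pi\ge c\,(1-\|T\|_\Pi)$ with $c=\kappa/(1+\sqrt\Delta)^2$.
\end{corollary}

\begin{proof}
For \eqref{eq:gap}, take $s=1$ in \eqref{eq:s} and use $\|D_{\Lambda_i}f\|\le\|f\|$ and Lemma~\ref{lem:reduce}. The second claim follows from \eqref{eq:main} and the same lemma.
\end{proof}

\begin{remark}\label{rem:Delta}
The constant $c$ is asymptotically optimal for Dirichlet forms as $\Delta\to\infty$. Let $\Pi$ be uniform on $\{-1,1\}^n$, with $p_i=1/n$, $\epsilon=1$, $\gamma_1=1$ and $w_1$ empty. For $i\ge2$, let $\gamma_i=\ind(x_1=1)$ and $w_i=(1)$. Then $\Delta=n-1$, and \eqref{eq:C} holds with $\kappa=1/2$ and $b_i=0$. The function $f=\ind(x_1=-1)x_2\cdots x_n$ has $\E_\gamma(f)=1/(4n)$ and $\E_T(f)\ge(n-1)/(2n)$. For the lazy sampler, no constant larger than $\kappa/\Delta$ is therefore possible.
\end{remark}

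We can now prove the bound announced in Section~\ref{sec:overview}.

\begin{corollary}\label{cor:sweep}
Inequality \eqref{eq:sweep} holds for every $\epsilon\in(0,1]$. If $\alpha(\epsilon)\to0$ as $\epsilon\to0$, then $\|\hat T\|_\Pi<1$ if and only if $\|T\|_\Pi<1$.
\end{corollary}

\begin{proof}
Take $w_i=(1,\dots,i-1)$, so that $1+\Delta\le1/p_{\min}$. The censored and exact sweeps can be coupled to agree until the exact sweep first meets a closed block. Hence $\alpha_i\le\alpha(\epsilon)$. Inequality \eqref{eq:sweep} is trivial if its right side is negative, and otherwise follows from \eqref{eq:gap} with $\kappa=\epsilon$ and $b_i=\epsilon\alpha_i$. The ``only if'' part follows from $\E_{\hat T}\le2\E_T$.
\end{proof}

To match the form of \eqref{eq:oldDA}, let $X^{(k)}$ be the state of the exact sweep after $k$ updates, with $X^{(0)}=x$. For $t\ge2$ we have $\ind(\gamma_k<1/t)\le4(1-\gamma_k)^t$, so \eqref{eq:sweep} implies
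\[
t(1-\|\hat T\|_\Pi)\ge\frac{p_{\min}}2\Big\{1-\|T\|_\Pi-8\esssup_x\sum_{k=1}^n\mathrm{E}_x\big[\{1-\gamma_k(X^{(k-1)})\}^t\big]\Big\}.
\]

With short lists, $\alpha_i$ need not be small relative to $1-\|T\|_\Pi$, and the factor $p_{\min}$ disappears.

\begin{corollary}\label{cor:local}
Suppose that $\|D_{\Lambda_i}f\|^2\le B\sum_{j\in\Lambda_i}\|D_jf\|^2$ for all $i$ and $f$, and that $4B(1+\Delta)\max_i\alpha_i\le1$. Then
\[
\E_{\hat T}\ge\frac{\epsilon}{4(1+\Delta)}\,\E_T,\qquad 1-\|\hat T\|_\Pi\ge\frac{\epsilon}{4(1+\Delta)}\,(1-\|T\|_\Pi).
\]
\end{corollary}

\begin{proof}
Since $\sum_{i:\,j\in\Lambda_i}p_i\le(1+\Delta)p_j$, we have $\sum_ip_i\alpha_i\|D_{\Lambda_i}f\|^2\le\E_T(f)/4$. By \eqref{eq:s} with $s=1$, $\epsilon\E_T\le2(1+\Delta)\E_\gamma+\epsilon\E_T/2$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

The first hypothesis is local. It holds if the exact uniform random scan on $\Lambda_i$, with the other blocks fixed at any values, has gap at least $1/(B|\Lambda_i|)$.

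Corollary~\ref{cor:sweep} is useful only when the first block has a uniform conditional gap. Censoring allows the order of the updates to depend on the state, so the theorem itself has no such requirement. For two blocks this leads to an explicit criterion.

\begin{corollary}\label{cor:two}
Let $n=2$, let $\Pi$ be nonatomic, and assume $\|T\|_\Pi<1$. Suppose that $\esssup\Pr(\gamma_i(X)<\epsilon\mid X_i)\to0$ as $\epsilon\to0$, for $i=1,2$. If $\essinf\max(\gamma_1,\gamma_2)>0$, then $\|\hat T\|_\Pi<1$. Otherwise the lazy sampler has no spectral gap.
\end{corollary}

\begin{proof}
In the first case, take $w_1=(2)$, $w_2=(1)$ and $\epsilon\le\essinf\max(\gamma_1,\gamma_2)$. At almost every state, either block 2 is open and $K_1$ redraws it, or $K_1$ does nothing and block 1 is open. Thus $\alpha_1\le\esssup\Pr(\gamma_1(X)<\epsilon\mid X_1)$, and likewise for $\alpha_2$. So \eqref{eq:gap} is positive for small $\epsilon$.

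In the second case, for each $\epsilon$ there is a set $A\subset\{\max(\gamma_1,\gamma_2)<\epsilon\}$ with $0<\Pi(A)\le1/2$. By \eqref{eq:contract}, $\E_\gamma(\ind_A)\le\epsilon\Pi(A)$, while $\ind_A$ has variance at least $\Pi(A)/2$. The lazy sampler has gap at most $2\epsilon$.
\end{proof}

We end this section with a converse, proved in Appendix~\ref{app:converse}. It shows that no condition on $\Pi$ and the $\gamma_i$ guarantees a spectral gap in a case that Theorem~\ref{thm:main} misses. It refers to the general condition \eqref{eq:C}, and not only to the choice $b_i=\epsilon\alpha_i$.

\begin{theorem}\label{thm:converse}
Given $\Pi$, $(p_i)$ and $(\gamma_i)$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every hybrid sampler satisfying \eqref{eq:gamma} has a positive absolute spectral gap.
\item[(ii)] There are a threshold, lists and constants satisfying \eqref{eq:C} for which the right side of \eqref{eq:gap} is positive.
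\end{enumerate}
\end{theorem}

\section{Data augmentation chain}\label{sec:da}

We now consider lists that consist of one exactly updated block. In this case \eqref{eq:C} is a statement about a data augmentation chain. For $i\ne j$, let the \emph{averaged gap} $\kappa_{ij}$ be the largest number in $[0,1]$ such that
\[
\int\gamma_i(D_ig)^2\,\df\Pi\ge\kappa_{ij}\|D_ig\|^2\quad\text{for all $g\in L^2(\Pi)$ that do not depend on $x_j$}.
\]
Clearly $\kappa_{ij}\ge\essinf\gamma_i$.

\begin{corollary}\label{cor:helper}
(a) If $n=2$, then $\E_{\hat S}\ge\kappa_{12}\E_S$ and $1-\|\hat S\|_{M_1}\ge\kappa_{12}(1-\|S\|_{M_1})$.

(b) Suppose that to each block $i$ that is not drawn exactly we assign a block $j(i)$ that is. Let $\kappa=\min_i\kappa_{i,j(i)}$ and $\Delta=\max_j\sum_{i:\,j(i)=j}p_i/p_j$. Then $\E_{\hat T}\ge c\,\E_T$ and $1-\|\hat T\|_\Pi\ge c\,(1-\|T\|_\Pi)$ with $c=\kappa/(1+\sqrt\Delta)^2$.
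\end{corollary}

\begin{proof}
For a function $g$ of $x_1$, we have $\E_S(g)=\|D_1g\|^2$ and $\langle g,\hat Sg\rangle_{M_1}=\langle g,Q_1g\rangle$. As $S$ is positive semi-definite, (a) follows from Lemma~\ref{lem:reduce}. For (b), we may assume $\kappa>0$. Take $\epsilon=1$, $w_i=(j(i))$ for the inexact blocks, and empty lists for the others. Then \eqref{eq:C} holds with $b_i=0$, and Corollary~\ref{cor:gap} applies.
\end{proof}

Let $n=2$, $p_1=p_2$ and $\gamma_2=1$. Part (b) gives $\E_{\hat T}\ge(\kappa_{12}/4)\E_T$. Testing with functions of $x_1$ shows that, for the lazy sampler, no constant above $\kappa_{12}$ is valid unless $\E_S\equiv0$. The averaged gap thus determines the best comparison constant within a factor of four.

We give two ways to bound $\kappa_{ij}$. The first requires no structure.

\begin{proposition}\label{pro:quantile}
Let $\lambda\in(0,1]$ satisfy $\|D_ig\|^2\ge\lambda\|D_{\{i,j\}}g\|^2$ for all $g$ that do not depend on $x_j$. (When $(i,j)=(1,2)$ and $n=2$, the best value is $1-\|S\|_{M_1}$.) Then, for $\epsilon\in[0,1]$,
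\begin{equation}\label{eq:short}
\kappa_{ij}\ge\epsilon-\lambda^{-1}\esssup P_j(\epsilon-\gamma_i)_+ .
\end{equation}
Let $q:(0,1]\to[0,1]$ be nondecreasing and let $U$ be uniform on $(0,1)$. If, conditionally on $X_{-j}$, $\gamma_i(X)$ is stochastically no smaller than $q(U)$, then
\begin{equation}\label{eq:ES}
\kappa_{ij}\ge\frac1\lambda\int_0^\lambda q(u)\,\df u .
\end{equation}
For every $\lambda$ and $q$, there is a two-block example satisfying these hypotheses in which $1-\|S\|_{M_1}=\lambda$, equality holds in \eqref{eq:ES}, and $1-\|\hat S\|_{M_1}=\int_0^\lambda q(u)\,\df u$.
\end{proposition}

\begin{proof}
Let $g$ not depend on $x_j$, and put $h=D_{\{i,j\}}g$ and $\varphi=(\epsilon-\gamma_i)_+$. Then $D_ih=D_ig$, and $h$ does not depend on $x_j$. By \eqref{eq:contract},
\[
\int\varphi\,(D_ig)^2\,\df\Pi\le\int\varphi h^2\,\df\Pi=\int(P_j\varphi)h^2\,\df\Pi\le\lambda^{-1}(\esssup P_j\varphi)\,\|D_ig\|^2 .
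\]
Since $\gamma_i\ge\epsilon-\varphi$, \eqref{eq:short} follows. For $\epsilon=q(\lambda)$, stochastic domination gives
\[
P_j\varphi\le\int_0^1[q(\lambda)-q(u)]_+\,\df u=\lambda q(\lambda)-\int_0^\lambda q(u)\,\df u,
\]
which proves \eqref{eq:ES}.

For the example, let $A$ and $A'$ be independent uniform signs, independent of $U$. Set $X_1=(A,A')$, $X_2=(U,A\,\ind(U>\lambda))$ and $\gamma_1=q(U)$, and use the lazy sampler. Then $\gamma_1$ is independent of $X_1$. Also $Sg=(1-\lambda)\mathrm{E}(g\mid A)+\lambda\mathrm{E}g$, so $1-\|S\|_{M_1}=\lambda$. For $g=A$ we have $D_1g=A\,\ind(U\le\lambda)$. Hence $\|D_1g\|^2=\lambda$ and $\E_{\hat S}(g)=\int\gamma_1(D_1g)^2\,\df\Pi=\int_0^\lambda q(u)\,\df u$. Together with \eqref{eq:ES} and Corollary~\ref{cor:helper}(a), this gives both equalities.
\end{proof}

\begin{remark}
Take $\epsilon=1/t$ in \eqref{eq:short}. Since $(1-t\gamma_1)_+\le(1-\gamma_1)^t$, Corollary~\ref{cor:helper}(a) gives \eqref{eq:oldDA} for every $t\ge1$. The passage from \eqref{eq:short} to \eqref{eq:ES} is the variational formula for expected shortfall \cite{RU}.
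\end{remark}

The second bound applies to augmentations with a monotone structure. It does not involve $\lambda$.

\begin{proposition}\label{pro:monotone}
Suppose that $\X_j$ is an interval of $\mathbb R$, and that $\Pi$ has a density $\pi$ with respect to a product $\nu_1\otimes\cdots\otimes\nu_n$ of $\sigma$-finite measures. Suppose also that $\pi$ is nondecreasing in $x_j$, and that $\gamma_i=\gamma(x_j)$ depends only on $x_j$. Then
\[
\kappa_{ij}\ge\bar\gamma:=\inf_J\frac1{\nu_j(J)}\int_J\gamma\,\df\nu_j ,
\]
where $J$ ranges over the upward closed subsets of $\X_j$ with $0<\nu_j(J)<\infty$. If $\pi$ is nonincreasing in $x_j$, the same holds with downward closed subsets.
\end{proposition}

\begin{proof}
Write $x=(x_i,x_j,z)$, where $z$ collects the remaining blocks, and let $\nu'$ be the product of their reference measures. For $g=g(x_i,z)\in L^2(\Pi)$, define
\[
V_z(x_j)=\inf_{a\in\mathbb Q}\int[g(x_i,z)-a]^2\,\pi(x_i,x_j,z)\,\nu_i(\df x_i).
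\]
This function is jointly measurable and nondecreasing in $x_j$. For almost every $(x_j,z)$, it equals the marginal density of $X_{-i}$ times the conditional variance of $g$. Therefore, for bounded measurable $\varphi\ge0$,
\begin{equation}\label{eq:V}
\int\varphi(x_j)(D_ig)^2\,\df\Pi=\iint\varphi V_z\,\df\nu_j\,\nu'(\df z).
\end{equation}
In particular, $V_z$ is $\nu_j$-integrable for almost every $z$. For such $z$ and $r>0$, the set $\{V_z>r\}$ is upward closed and has finite measure. So
\[
\int\gamma V_z\,\df\nu_j=\int_0^\infty\!\!\int_{\{V_z>r\}}\gamma\,\df\nu_j\,\df r\ge\bar\gamma\int_0^\infty\nu_j(V_z>r)\,\df r=\bar\gamma\int V_z\,\df\nu_j .
\]
Integrate over $z$ and use \eqref{eq:V} with $\varphi=\gamma$ and $\varphi=1$. The nonincreasing case follows by reflection.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Random-walk Metropolis within Gibbs}

The regression example in \cite{QJW} has a prior variance that takes two positive values. We allow an arbitrary distribution of variances. Let $\ell(\beta)$, $\beta\in\mathbb R^d$, be a log likelihood. Independently for $k=1,\dots,d$, let
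\[
\beta_k\mid\tau_k\sim\mathrm N(0,\tau_k),\qquad\tau_k\sim F,
\]
where $F$ is a distribution on $(0,\infty)$. The prior density of $\beta_k$ is
\[
\phi(u)=\int(2\pi\tau)^{-1/2}e^{-u^2/(2\tau)}\,F(\df\tau).
\]
Let $\Pi$ be the posterior distribution of $(\beta,\tau)$. We assume the following.
\begin{itemize}
\item[(H)] The function $\ell$ is twice continuously differentiable and bounded above. There are constants $0<m\le L<\infty$ such that $m\le-\partial^2\ell/\partial\beta_k^2\le L$ everywhere, for each $k$.
\end{itemize}
This covers Gaussian linear regression with known variance and nonzero design columns. It also covers logistic and probit regression with a ridge term included in $\ell$.

Let $T$ be the uniform random scan over the $2d$ scalar blocks. Let $\hat T$ draw each $\tau_k$ exactly, and update each $\beta_k$ by a random-walk Metropolis step with $\mathrm N(0,\sigma^2)$ increments, for a fixed $\sigma>0$.

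We use the one-dimensional case of \cite[Theorem 1]{ALPW}. If a twice continuously differentiable potential is $m'$-strongly convex and $L'$-smooth, the absolute spectral gap of this Metropolis kernel lies between
\begin{equation}\label{eq:ALPW}
C_0\,m'\sigma^2e^{-2L'\sigma^2}\qquad\text{and}\qquad(1+m'\sigma^2)^{-1/2},
\end{equation}
where $C_0=1.972\times10^{-4}$. For the update of $\beta_k$, we may take $m'=m+1/\tau_k$ and $L'=L+1/\tau_k$. The upper bound tends to zero with $\tau_k$. Hence \eqref{eq:old} is vacuous whenever $F$ puts mass arbitrarily close to zero. The next result, proved in Appendix~\ref{app:shrink}, shows that the behavior of the sampler is decided by $\phi(0)$.

\begin{proposition}\label{pro:shrink}
Assume (H).
\begin{enumerate}
\item[(i)] If $\phi(0)<\infty$, then $c\,\E_T\le\E_{\hat T}\le\E_T$ and $c\,(1-\|T\|_\Pi)\le1-\|\hat T\|_\Pi\le1-\|T\|_\Pi$, where
\[
c=\frac{C_0}4\,m\sigma^2e^{-2L\sigma^2}\,\frac{\phi(2\sigma)}{\phi(0)} .
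\]
\item[(ii)] If $\phi(0)=\infty$, then $\|\hat T\|_\Pi=1$ for every $\sigma>0$.
\end{enumerate}
\end{proposition}

The lasso prior \cite{PC} has $\phi(u)=(a/2)e^{-a|u|}$, with $F$ exponential. For this prior, the choice $\sigma^2=1/(2L)$ gives
\[
c=\frac{C_0}{8e}\,\frac mL\,e^{-a\sqrt{2/L}},
\]
which does not involve $d$. When $\|T\|_\Pi<1$, the variance bound \eqref{eq:var} holds with the same $c$. The horseshoe prior \cite{CPS} with a fixed global scale has a pole at zero, so no fixed step size gives a spectral gap.

\subsection{A hybrid slice sampler}

Let $M_1$ have a bounded unnormalized density $\tilde m$ on $\mathbb R^d$, and let $\Pi$ be uniform on $\{(y,z):0<z<\tilde m(y)\}$. Then $S$ is the slice sampler. The hybrid chain $\hat S$ uses a reversible step with gap at least $\gamma(z)$ on the level set $\{y:\tilde m(y)>z\}$. The joint density is nonincreasing in $z$, so Proposition~\ref{pro:monotone} and Corollary~\ref{cor:helper}(a) give the following.

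\begin{proposition}\label{pro:slice}
Let $\bar\gamma=\inf_{0<u<\|\tilde m\|_\infty}u^{-1}\int_0^u\gamma(z)\,\df z$. Then
\[
\E_{\hat S}\ge\bar\gamma\,\E_S,\qquad1-\|\hat S\|_{M_1}\ge\bar\gamma\,(1-\|S\|_{M_1}).
\]
\end{proposition}

The linear comparison in \cite{PRSW} has $\inf_z\gamma(z)$ in place of $\bar\gamma$. The bound of \cite[Section 6.3]{QJW}, which sharpens that of \cite{LR}, is $(\lambda-a_t)/t$. Here $\lambda=1-\|S\|_{M_1}$ and $a_t=\sup_uu^{-1}\int_0^u[1-\gamma(z)]^t\,\df z$. Since $a_t\ge(1-t\bar\gamma)_+\ge\lambda(1-t\bar\gamma)$, that bound never exceeds $\bar\gamma\lambda$.

The improvement can be polynomial in the dimension. In the simplex example of \cite[Section 6.3]{QJW}, it is shown that $\lambda\ge1/d$ and that one may take $\gamma(z)=C_1(1-z)^2/(4d^4)$ on $(0,1)$, with $C_1$ universal. Proposition~\ref{pro:slice} then gives
\[
1-\|\hat S\|_{M_1}\ge\frac{C_1}{12\,d^5}.
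\]
In contrast, $a_t$ is of order $\min(1,d^2/\sqrt t)$, so these inputs to the earlier bound give order $d^{-7}$. The order $d^{-5-\delta}$ stated in \cite{QJW} relies on $d\,a_t\to0$ for $t=d^{4+\delta}$, which requires $\delta>2$. The display above establishes that order for every $\delta>0$.

\section{Discussion}\label{sec:discussion}

Our bounds are comparisons, and an absolute convergence rate still requires a bound for the exact sampler. They also use the conditional kernels only through their gaps. A particular hybrid sampler may have a gap when the corresponding lazy sampler does not, and Theorem~\ref{thm:converse} says nothing about that case.

When a block can be opened only through a long chain of other blocks, $\Delta$ grows with $n$. Remark~\ref{rem:Delta} shows that a loss of order $\Delta$ is unavoidable for Dirichlet forms. For spectral gaps under product measures it can sometimes be avoided \cite{CMRT,MT}. It would be interesting to know when this is so for dependent targets, such as state space models.

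Section 7 of \cite{QJW} also asks whether selection probabilities that give $T$ a larger gap must give $\hat T$ a larger gap. They need not. Take two independent nonconstant blocks and the lazy sampler with $\gamma_1=1$ and $\gamma_2=1/4$. The exact and hybrid gaps are $\min(p_1,p_2)$ and $\min(p_1,p_2/4)$. They equal $1/2$ and $1/8$ when $p_1=1/2$, and both equal $1/5$ when $p_1=1/5$.

\appendix

\section{Two technical lemmas}\label{app:lemmas}

The first lemma is standard; compare \cite{Gao,OV}.

\begin{lemma}\label{lem:union}
If $R_1,\dots,R_r$ are orthogonal projections on a Hilbert space, then
\[
\|f-R_r\cdots R_1f\|^2\le\sum_{k=1}^r\|f-R_kf\|^2 .
\]
\end{lemma}

\begin{proof}
For any $g$, the decomposition $f-R_rg=(f-R_rf)+R_r(f-g)$ is orthogonal. Thus $\|f-R_rg\|^2\le\|f-R_rf\|^2+\|f-g\|^2$. Take $g=R_{r-1}\cdots R_1f$ and use induction.
\end{proof}

\begin{lemma}\label{lem:scalar}
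Let $s>0$, $\eta\in(0,1]$ and $c=(1+s)/(1+s-\eta)$. Then $0<c\le1+1/s$, and, for $\theta\in[0,1]$ and $u,v\in\mathbb R$,
\[
\eta v^2\le(1+1/s)\,\theta v^2+(1+s)(v-u)^2+c\,(\eta-\theta)u^2 .
\]
\end{lemma}

\begin{proof}
The bounds on $c$ follow from $1+s-\eta\ge s$. The inequality is affine in $\theta$, so it suffices to check $\theta=0$ and $\theta=1$. We use
\[
ay^2+(1+s)z^2\ge\frac{a(1+s)}{a+1+s}\,(y\pm z)^2,\qquad a\ge0 .
\]
With $a=c\eta$, the fraction equals $\eta$. Taking $y=u$ and $z=v-u$ settles $\theta=0$. With $a=(1-\eta)(1+1/s)$, the fraction equals $c(1-\eta)$. Taking $y=v$ and $z=v-u$, and noting that $a\le1+1/s-\eta$, we get
\[
c(1-\eta)u^2\le(1+1/s-\eta)v^2+(1+s)(v-u)^2 .
\]
This is the case $\theta=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

Corollary~\ref{cor:gap} shows that (ii) implies (i). For the converse we use a telescoping argument of the kind used to compare scan orders; see \cite{CLM}.

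Assume (i), and let $G\in(0,1]$ be the gap of the lazy sampler. Since $\E_\gamma\le\E_T$, we have $1-\|T\|_\Pi\ge G$. Set $\epsilon=\kappa=G/2$, and let $f\in L_0^2(\Pi)$. Because $\gamma_j\le\ind(\gamma_j\ge\epsilon)+\epsilon$,
\[
G\|f\|^2\le\E_\gamma(f)\le\sum_jp_j\|f-P_j^\epsilon f\|^2+\epsilon\|f\|^2 .
\]
So $\|f-P_j^\epsilon f\|^2\ge\epsilon\|f\|^2$ for some $j$.

Let $f_0=f$ and $f_k=P_k^\epsilon f_{k-1}$ for $k\in[n]$. The function $f_j$ lies in the range of the projection $P_j^\epsilon$. By the Cauchy--Schwarz inequality and the Pythagorean theorem,
\[
\epsilon\|f\|^2\le\|f-P_j^\epsilon f\|^2\le\|f-f_j\|^2\le n\sum_{k=1}^n\|f_{k-1}-f_k\|^2=n\big(\|f\|^2-\|f_n\|^2\big).
\]
Hence $P_n^\epsilon\cdots P_1^\epsilon$, which maps $L_0^2(\Pi)$ into itself, has squared norm at most $1-\epsilon/n$ on that space.

Now let every list be $(1,\dots,n)$ repeated $r$ times. Then $\Lambda_i=[n]$, and $D_{[n]}f$ is the centered version of $f$. For every $f\in L^2(\Pi)$,
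\[
\|D_iK_i^*f\|^2=\|D_iK_i^*D_{[n]}f\|^2\le(1-\epsilon/n)^r\|D_{[n]}f\|^2 .
\]
Thus \eqref{eq:C} holds with $b_i=\epsilon(1-\epsilon/n)^r$. The right side of \eqref{eq:gap} is positive as soon as $2(1-\epsilon/n)^r<G$. \qed

\section{Proof of Proposition~\ref{pro:shrink}}\label{app:shrink}

(i) Let $\nu(\df\tau)=(2\pi\tau)^{-1/2}F(\df\tau)$, a measure of total mass $\phi(0)<\infty$. With respect to Lebesgue measure for each $\beta_k$ and $\nu$ for each $\tau_k$, the posterior density is proportional to
\[
\exp\Big[\ell(\beta)-\sum_{k=1}^d\frac{\beta_k^2}{2\tau_k}\Big].
\]
This is nondecreasing in each $\tau_k$. By \eqref{eq:ALPW}, condition \eqref{eq:gamma} holds for the update of $\beta_k$ with
\[
\gamma(\tau_k)=C_0\,m\sigma^2e^{-2L\sigma^2}e^{-2\sigma^2/\tau_k}.
\]
As $\gamma$ is increasing, its $\nu$-average over an upward closed set is at least its overall $\nu$-average. Moreover, $\int e^{-2\sigma^2/\tau}\,\nu(\df\tau)=\phi(2\sigma)$. By Proposition~\ref{pro:monotone}, the averaged gap of $\beta_k$ with respect to $\tau_k$ is at least
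\[
C_0\,m\sigma^2e^{-2L\sigma^2}\,\phi(2\sigma)/\phi(0)=4c .
\]
Apply Corollary~\ref{cor:helper}(b), assigning $\tau_k$ to $\beta_k$. The selection probabilities are equal, so $\Delta=1$, and the lower bounds follow. The upper bounds hold because a random-walk Metropolis kernel with Gaussian increments is positive semi-definite \cite[Lemma 3.1]{Bax}.

(ii) For $r>0$, let $A_r=\{|\beta_1|\le r\}$. The chain can enter $A_r$ from outside only if a proposal for $\beta_1$ lands in $[-r,r]$. By reversibility,
\[
\E_{\hat T}(\ind_{A_r})=\int_{A_r^c}\hat T(x,A_r)\,\Pi(\df x)\le\frac{2r}{\sqrt{2\pi}\,\sigma}.
\]
The posterior density of $\beta_1$ is proportional to $\phi(u)\psi(u)$, where
\[
\psi(u)=\int e^{\ell(u,\beta_2,\dots,\beta_d)}\prod_{k=2}^d\phi(\beta_k)\,\df\beta_2\cdots\df\beta_d .
\]
The function $\psi$ is positive, and it is continuous by dominated convergence. By monotone convergence, $\phi(u)\to\infty$ as $u\to0$. Therefore $\Pi(A_r)/r\to\infty$ and $\Pi(A_r)\to0$ as $r\to0$. It follows that
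\[
1-\|\hat T\|_\Pi\le\frac{\E_{\hat T}(\ind_{A_r})}{\Pi(A_r)[1-\Pi(A_r)]}\longrightarrow0 ,
\]
which proves (ii). \qed

\end{document}
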